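\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\atanh}{arctanh}
\numberwithin{equation}{section}

\title{A short proof of the weak Chinburg conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi_{-f}$ be the quadratic character of a negative fundamental
discriminant $-f$, and let $k\geq1$. We give a short construction of a
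rational function $R_{f,2k}$ over $\Q$ in $2k$ variables whose
logarithmic Mahler measure is
\[
 m(R_{f,2k})=2^{2k+1}\bigl(1-4^k\chi_{-f}(2)\bigr)L'(\chi_{-f},1-2k).
\]
This reproves, with an explicit multiplier, the weak Chinburg
conjecture, which is a theorem of Guo and Tao. The argument uses the
Fourier transform of $1/\cosh$, Jensen's formula, and division of
polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Write $\E$ for the average over the torus $|x_1|=\cdots=|x_d|=1$ with
respect to Haar measure. If $R\in\C(x_1,\ldots,x_d)^\times$, then
$\log|R|$ is integrable on the torus, and
\[
 m(R)=\E\log|R|
\]
is called the logarithmic Mahler measure of $R$. To a fundamental
discriminant $-f<0$ we attach the Kronecker symbol
$\chi_{-f}=\left(\frac{-f}{\cdot}\right)$, an odd primitive character
of conductor $f$. The link between these objects goes back to Smyth's
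evaluation \cite{Smyth}
\[
 m(1+x_1+x_2)=L'(\chi_{-3},-1).
\]
Chinburg \cite{Chinburg} asked for an analogue at every conductor and
every negative odd integer. His problem has two versions.

\begin{conjecture}[Chinburg]\label{con:Chinburg}
For all $f$ as above and all $k\geq1$, some nonzero rational multiple
of $L'(\chi_{-f},1-2k)$ is the Mahler measure of a nonzero element of
\begin{itemize}
 \item[\textup{(1)}] \textup{(weak form)} the field
 $\Q(x_1,\ldots,x_{2k})$;
 \item[\textup{(2)}] \textup{(strong form)} the ring
 $\Z[x_1,\ldots,x_{2k}]$.
\end{itemize}
\end{conjecture}

For $k=1$, individual conductors were treated by Ray \cite{Ray}, by
Boyd and Rodriguez-Villegas \cite{BRV}, and by Bertin and
Mehrabdollahei \cite{BM}. Hokken, Mehrabdollahei, and Ringeling
\cite{HMR} reached all conductors by allowing rational functions with
cyclotomic coefficients. In arbitrarily many variables, the families
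of Lal\'in \cite{Lalin06} and Nair \cite{Nair} produce $L$-values of
conductors $4$ and $3$.

Guo and Tao \cite[Theorem~1.2]{GT1} settled the weak form in general.
They derive triangular systems of polylogarithm identities from
Lal\'in's formulas, descend to $\Q$ by two different norm
constructions, and remove the terms of lower weight by induction.
In \cite{GT2} they went on to prove the strong form for $k\geq2$.
Omitting the positivity arguments from that paper leaves a second
proof of the weak form in this range. It cancels poles at roots of
unity by a descending induction, using bases of cotangent values whose
independence comes from Dirichlet's nonvanishing theorem.

The proof given here needs neither polylogarithms nor an analysis of
poles, and it treats all $f$ and $k$ together. It also specifies the
rational multiplier.

\begin{theorem}\label{thm:main}
For each fundamental discriminant $-f<0$ and each integer $k\geq1$,
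there is an $R_{f,2k}\in\Q(x_1,\ldots,x_{2k})^\times$ with
\[
 m(R_{f,2k})=r_{f,2k}L'(\chi_{-f},1-2k),\qquad
 r_{f,2k}=2^{2k+1}\bigl(1-4^k\chi_{-f}(2)\bigr)\neq0.
\]
\end{theorem}

Our functions have denominators, so we do not recover the separate
results on polynomials in \cite[Theorem~1.3]{GT1} and \cite{GT2}.

The proof is organized around the averages
\[
 \mu_d(c)=\E\atanh\bigl(c|Z_d|\bigr),
\]
where $Z_d$ is a fixed rational function of $d$ variables that maps
the torus to $[-1,1]$. The Fourier transform of $1/\cosh$ identifies
$\mu_d(\sin(\pi a/2N))$ with the integral of
$\sinh(au)/\cosh^{d+1}(Nu)$ against $\dd u/u$. The number
$L'(\chi_{-f},1-2k)$ is also an integral against $\dd u/u$, and long
division writes its integrand as a combination of these quotients with
$d<2k$.

It remains to realize a multiple of $\mu_d(c)$ over $\Q$ for
algebraic $c$, using only one more variable. For rational $b$, we
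write down a function over $\Q$ with Mahler measure
\[
 2\sum_{\gamma}\sgn(\gamma-b)\bigl(\mu_d(\gamma)-\mu_d(b)\bigr),
\]
where $\gamma$ runs over the conjugates of $c$. When $b$ moves across
$c$, exactly one sign changes, and this isolates $\mu_d(c)$.

Several ingredients are borrowed. The products of tangents behind
$Z_d$ are Lal\'in's \cite{Lalin03,Lalin06}. A character sum of the
functions $\atanh(c|Z_d|)$ occurs in \cite[Section~2]{GT1}, as does the
idea of controlling a sign in Jensen's formula by an auxiliary
function. Characteristic functions, the alternating twist of
$\chi_{-f}$, and the Mellin transform of its generating series are
used in \cite[Section~2]{GT2}. The new steps are the separation of
conjugates by a moving rational number (Proposition~\ref{prop:descent})
and the division (Lemma~\ref{lem:division}). The first makes every
quotient available individually, which is why the second can be a mere
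comparison of degrees.

Section~\ref{sec:proof} contains the whole proof.
Section~\ref{sec:examples} carries out the construction at conductors
$4$ and $7$.

\section{Rational functions via hyperbolic integrals}\label{sec:proof}

We first evaluate the averages $\mu_d(c)$, then realize them over
$\Q$, and finally bring in the character. Put
\[
 \M_d=\{m(R):R\in\Q(x_1,\ldots,x_d)^\times\}.
\]
These sets form an increasing sequence of additive subgroups of $\R$.
For $d\geq0$, let
\[
 S_d=\prod_{j=1}^d\Bigl(i\,\frac{1-x_j}{1+x_j}\Bigr),\qquad
 Z_d=\frac{2S_d}{1+S_d^2},
\]
so that $S_0=Z_0=1$. At $x_j=e^{i\theta_j}$ we have
$S_d=\prod_j\tan(\theta_j/2)$. Thus $Z_d$ is real on the torus, and
$|Z_d|<1$ almost everywhere if $d\geq1$. Set $J_0=(-1,1)$ and
$J_d=[-1,1]$ for $d\geq1$. For $c\in J_d$, define
\[
 G_c=\frac{1+cZ_d}{1-cZ_d},\qquad
 \mu_d(c)=\E\atanh\bigl(c|Z_d|\bigr).
\]
The average is finite, because $2\atanh(cZ_d)=\log|G_c|$ and $G_c$ is a
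nonzero rational function.

\begin{proposition}\label{prop:integral}
If $d\geq0$, $0<a\leq N$, and $(a,d)\neq(N,0)$, then
\begin{equation}\label{eq:integral}
 \int_0^\infty\frac{\sinh(au)}{\cosh^{d+1}(Nu)}\,\frac{\dd u}{u}
 =\mu_d\Bigl(\sin\frac{\pi a}{2N}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We use the classical formula
\begin{equation}\label{eq:sech}
 \int_0^\infty\frac{\cos(wt)}{\cosh(\pi t/2)}\,\dd t=\frac1{\cosh w}
 \qquad(|\operatorname{Im}w|<\pi/2).
\end{equation}
For real $w$ this is \cite[3.981(3)]{GR}, and both sides are
holomorphic in the strip.

If $\theta$ is uniformly distributed modulo $2\pi$, then
$v=\log|\tan(\theta/2)|$ has density $1/(\pi\cosh v)$, so
$\E e^{itv}=1/\cosh(\pi t/2)$ by \eqref{eq:sech}. Since $V=\log|S_d|$
is a sum of $d$ independent copies of $v$, we get
$\E\cos(tV)=1/\cosh^{d}(\pi t/2)$.

Now take real parts in \eqref{eq:sech} at $w=V+i\beta$, where
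$0\leq\beta<\pi/2$. As $|Z_d|=1/\cosh V$, the result is
\[
 \int_0^\infty\frac{\cos(tV)\cosh(\beta t)}{\cosh(\pi t/2)}\,\dd t
 =\frac{\cosh V\cos\beta}{\cosh^2V-\sin^2\beta}
 =\frac{\partial}{\partial\beta}\atanh\bigl(|Z_d|\sin\beta\bigr).
\]
The integral converges absolutely and uniformly in $V$, so averaging
gives
\[
 \int_0^\infty\frac{\cosh(\beta t)}{\cosh^{d+1}(\pi t/2)}\,\dd t
 =\E\,\frac{\partial}{\partial\beta}\atanh\bigl(|Z_d|\sin\beta\bigr).
\]
Both integrands are nonnegative. Integrating over
$0<\beta<\pi a/(2N)$ by Tonelli's theorem and substituting
$t=2Nu/\pi$ yields \eqref{eq:integral}.
\end{proof}

The next proposition supplies the rational coefficients.

\begin{proposition}\label{prop:descent}
If $c$ is an algebraic number all of whose conjugates lie in $J_d$,
then $4\mu_d(c)\in\M_{d+1}$.
\end{proposition}

\begin{proof}
Let $C$ be the set of conjugates of $c$, and write $y=x_{d+1}$. For
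$b\in J_d\cap\Q$, put
\begin{equation}\label{eq:P}
 P_d(c,b)=\prod_{\gamma\in C}
 \Bigl(y-\frac{G_\gamma}{G_b}\Bigr)\Bigl(y-\frac{G_b}{G_\gamma}\Bigr).
\end{equation}
An automorphism of $\overline{\Q}$, acting on coefficients, permutes
$C$ and sends $Z_d$ to $\pm Z_d$. Changing the sign of $Z_d$ inverts
$G_\gamma$ and $G_b$, and so only interchanges the two factors indexed
by $\gamma$. Hence $P_d(c,b)\in\Q(x_1,\ldots,x_{d+1})^\times$.

By Jensen's formula, the mean of $\log|(y-z)(y-z^{-1})|$ over $|y|=1$
is $\bigl|\log|z|\bigr|$. For $z=G_\gamma/G_b$ this equals
\[
 2\bigl|\atanh(\gamma Z_d)-\atanh(bZ_d)\bigr|
 =2\sgn(\gamma-b)\bigl(\atanh(\gamma|Z_d|)-\atanh(b|Z_d|)\bigr),
\]
because $\atanh$ is odd and increasing. Therefore
\begin{equation}\label{eq:mP}
 m\bigl(P_d(c,b)\bigr)
 =2\sum_{\gamma\in C}\sgn(\gamma-b)\bigl(\mu_d(\gamma)-\mu_d(b)\bigr).
\end{equation}

If $c$ is rational, the choice $b=0$ shows that
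$2\mu_d(c)\in\M_{d+1}$. Otherwise, choose rational numbers
$-1<b<c<b'<1$ with $C\cap[b,b']=\{c\}$. We have just seen that
$2\mu_d(b)$ and $2\mu_d(b')$ lie in $\M_{d+1}$. Moreover,
$\sgn(\gamma-b)=\sgn(\gamma-b')$ for every $\gamma\in C$ other than
$c$. Thus \eqref{eq:mP} gives
\[
 4\mu_d(c)\equiv m\bigl(P_d(c,b)\bigr)-m\bigl(P_d(c,b')\bigr)
 \equiv0\pmod{\M_{d+1}}.\qedhere
\]
\end{proof}

We turn to the character $\chi=\chi_{-f}$. As in
\cite[Section~2.2]{GT2}, let $\psi(\ell)=(-1)^{\ell-1}\chi(\ell)$, and
let $N=f$ or $N=f/2$ according as $f$ is odd or even. Then
\begin{equation}\label{eq:psi}
 \psi(-\ell)=-\psi(\ell),\qquad \psi(\ell+N)=-\psi(\ell).
\end{equation}
Only the second relation for even $f$ needs comment. In that case $N$
is even and $\psi=\chi$. Both sides vanish for even $\ell$. For odd
$\ell$ we have $\ell+N\equiv\ell(1+N)\pmod f$, and $\chi(1+N)=-1$,
since otherwise the primitive character $\chi$ would have period $N$.

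Fix $n=2k$. For $u>0$, write $q=e^{-2u}$ and define
\[
 \Phi(u)=\sum_{\ell\geq1}\psi(\ell)\ell^{n-1}q^{\ell}.
\]

\begin{lemma}\label{lem:division}
There are integers $e_{a,d}$ such that
\begin{equation}\label{eq:division}
 \Phi(u)=\sum_{a,d}\frac{e_{a,d}}{2^d}\,
 \frac{\sinh(au)}{\cosh^{d+1}(Nu)},
\end{equation}
the sum being over $1\leq a\leq N$ and $0\leq d\leq n-1$ with
$(a,d)\neq(N,0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi} we have $\psi(N)=0$ and $\psi(N-a)=\psi(a)$. Hence
\[
 g(u)=\sum_{\ell\geq1}\psi(\ell)q^\ell
 =\frac{\sum_{a=1}^{N-1}\psi(a)q^a}{1+q^N}
 =\frac{\sum_{a=1}^{N-1}\psi(a)\cosh((N-2a)u)}{2\cosh(Nu)}
\]
extends to an even function on $\R$. We obtain $\Phi$ from $g$ by
applying $q\frac{\dd}{\dd q}=-\frac12\frac{\dd}{\dd u}$ exactly $n-1$
times. So $\Phi$ is odd, and $(1+q^N)^n\Phi\in q\Z[q]$. It follows that
\[
 (2\cosh Nu)^n\,\Phi(u)=e^{nNu}(1+q^N)^n\,\Phi(u)
\]
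belongs to $\Z[e^u,e^{-u}]$, is odd in $u$, and has degree less than
$nN$ in $e^u$.

For $(a,d)$ in the stated range, the product
$2\sinh(au)(2\cosh Nu)^{n-1-d}$ is also an odd element of
$\Z[e^u,e^{-u}]$. It is monic of degree $a+(n-1-d)N$, and these degrees
run through $1,2,\ldots,nN-1$. A nonzero odd element has positive
degree, so repeated removal of the leading term writes
$(2\cosh Nu)^n\Phi$ as an integer combination of these products.
Dividing by $(2\cosh Nu)^n$ gives \eqref{eq:division}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\operatorname{Re}s>n$ we may integrate the series for $\Phi$ term
by term:
\[
 \int_0^\infty\Phi(u)u^{s-1}\,\dd u
 =2^{-s}\,\Gamma(s)\bigl(1-2^{n-s}\chi(2)\bigr)L(\chi,s+1-n).
\]
The function $\Phi$ decays exponentially at infinity, and it is $O(u)$
at zero by \eqref{eq:division}. The left side is therefore holomorphic
for $\operatorname{Re}s>-1$, and the identity persists there.
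Since $\Gamma$ has a simple pole of residue $1$ at $s=0$, we must have
$L(\chi,1-n)=0$, and the value at $s=0$ is
$(1-2^n\chi(2))L'(\chi,1-n)$. Evaluating the left side at $s=0$ by
\eqref{eq:division} and \eqref{eq:integral}, we find
\begin{equation}\label{eq:main}
 \bigl(1-2^n\chi(2)\bigr)L'(\chi,1-n)
 =\sum_{a,d}\frac{e_{a,d}}{2^d}\,\mu_d\Bigl(\sin\frac{\pi a}{2N}\Bigr).
\end{equation}

Each number $\sin\frac{\pi a}{2N}$ has the form $(\xi+\xi^{-1})/2$ for
a root of unity $\xi$, so its conjugates lie in $[-1,1]$. If $a<N$, the
number differs from $\pm1$, and hence so do its conjugates. Thus
Proposition~\ref{prop:descent} applies to every term of
\eqref{eq:main}. As $d\leq n-1$, multiplying by $2^{n+1}$ turns each
term into an integer multiple of
$4\mu_d(\sin\frac{\pi a}{2N})\in\M_{d+1}\subseteq\M_n$. We conclude
that $r_{f,2k}L'(\chi,1-2k)\in\M_{2k}$, as asserted.
\end{proof}

\section{Explicit examples}\label{sec:examples}

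\subsection{A family at conductor 4}

Here $N=2$ and $g(u)=\frac12\sech 2u$. From
$(\sech^d)''=d^2\sech^d-d(d+1)\sech^{d+2}$ we obtain integers $h_{k,d}$,
indexed by the odd $d\leq2k-1$, such that the derivative of $\sech$ of
order $2k-2$ is $\sum_dh_{k,d}\sech^d$. Then
\[
 \Phi(u)=\frac12\sum_d d\,h_{k,d}\,\frac{\sinh 2u}{\cosh^{d+1}2u}.
\]
Only $c=1$ occurs in \eqref{eq:main}. The function $F_d=P_d(1,0)$ has
measure $2\mu_d(1)$, so
\[
 m\Bigl(\prod_dF_d^{\,d\,h_{k,d}}\Bigr)=4L'(\chi_{-4},1-2k).
\]
For $k=1,2,3$ the products are $F_1$, $F_1/F_3^{6}$, and
$F_1F_5^{120}/F_3^{60}$. Other realizations of these $L$-values follow
from \cite{Lalin06}, and related hyperbolic integrals are evaluated in
\cite{TW}.

\subsection{Separating conjugates at conductor 7}

Let $f=N=7$ and $k=1$. The values of $\psi$ at $1,2,3$ are $1,-1,-1$,
and differentiating $g$ gives
\[
 \Phi(u)=\sum_{a=1}^3\psi(a)
 \left(a\,\frac{\sinh((7-2a)u)}{\cosh7u}
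 +\frac72\,\frac{\sinh 2au}{\cosh^27u}\right).
\]
With $c_a=\cos(\pi a/7)$ and $s_a=\sin(\pi a/7)$, equation
\eqref{eq:main} becomes
\[
 3L'(\chi_{-7},-1)=-\mu_0(c_1)+2\mu_0(c_2)+3\mu_0(c_3)
 +\tfrac72\bigl(-\mu_1(s_1)+\mu_1(s_2)+\mu_1(s_3)\bigr).
\]
The conjugates of $c_1$ are $c_1,-c_2,c_3$, and those of $s_1$ are
$\pm s_1,\pm s_2,\pm s_3$. Since
\[
 -c_2<0<c_3<\tfrac12<c_1,\qquad 0<s_1<\tfrac12<s_2<s_3,
\]
formula \eqref{eq:mP} with $b=0$ and $b=\frac12$ gives
\begin{align*}
 m\bigl(P_0(c_1,0)\bigr)&=2\mu_0(c_1)+2\mu_0(c_2)+2\mu_0(c_3),\\
 m\bigl(P_0(c_1,\tfrac12)\bigr)
   &=2\mu_0(c_1)+2\mu_0(c_2)-2\mu_0(c_3)+\log3,\\
 m\bigl(P_1(s_1,0)\bigr)&=4\mu_1(s_1)+4\mu_1(s_2)+4\mu_1(s_3),\\
 m\bigl(P_1(s_1,\tfrac12)\bigr)
   &=4\mu_1(s_2)+4\mu_1(s_3)+2m\bigl(P_1(\tfrac12,0)\bigr).
\end{align*}
In addition, $2\mu_0(c_1)-2\mu_0(c_2)+2\mu_0(c_3)=\log7$, because
$(1+c_1)/(1-c_1)$ has norm $7$. Combining these five relations, we
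obtain the following identity for a function in $\Q(x_1,x_2)$:
\[
 m\left(\frac{3^8\,P_0(c_1,0)^{10}\,P_1(s_1,\frac12)^{14}}
 {7^6\,P_0(c_1,\frac12)^{8}\,P_1(s_1,0)^{7}\,P_1(\frac12,0)^{28}}\right)
 =24L'(\chi_{-7},-1).
\]
The reciprocal of this function realizes the multiplier $r_{7,2}=-24$
of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BM}
M.-J. Bertin and M. Mehrabdollahei,
\emph{An exact family of bivariate polynomials and variants of
Chinburg's conjectures},
Ann. Math. Qu\'e. (2026), doi:10.1007/s40316-026-00266-1.

\bibitem{BRV}
D. W. Boyd and F. Rodriguez-Villegas,
\emph{Mahler's measure and the dilogarithm (I)},
Canad. J. Math. \textbf{54} (2002), 468--492.

\bibitem{Chinburg}
T. Chinburg,
\emph{Mahler measures and derivatives of $L$-functions at non-positive
integers}, unpublished manuscript (1984).

\bibitem{GR}
I. S. Gradshteyn and I. M. Ryzhik,
\emph{Table of Integrals, Series, and Products}, 7th ed.,
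Academic Press, 2007.

\bibitem{GT1}
X. Guo and Z. Tao,
\emph{The weak Chinburg conjecture on Mahler measures},
arXiv:2609.14479.

\bibitem{GT2}
X. Guo and Z. Tao,
\emph{The strong Chinburg conjecture in even dimension at least four},
arXiv:2612.50496.

\bibitem{HMR}
D. Hokken, M. Mehrabdollahei, and B. Ringeling,
preprint on Chinburg's conjectures, Theorem~4.1, as cited in
\cite[Section~1]{GT1}.

\bibitem{Lalin03}
M. N. Lal\'in,
\emph{Some examples of Mahler measures as multiple polylogarithms},
J. Number Theory \textbf{103} (2003), 85--108.

\bibitem{Lalin06}
M. N. Lal\'in,
\emph{Mahler measure of some $n$-variable polynomial families},
J. Number Theory \textbf{116} (2006), 102--139.

\bibitem{Nair}
S. S. Nair,
\emph{The Mahler measure of a family of polynomials with arbitrarily
many variables}, arXiv:2309.16966.

\bibitem{Ray}
G. A. Ray,
\emph{Relations between Mahler's measure and values of $L$-series},
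Canad. J. Math. \textbf{39} (1987), 694--732.

\bibitem{Smyth}
C. J. Smyth,
\emph{On measures of polynomials in several variables},
Bull. Austral. Math. Soc. \textbf{23} (1981), 49--63.

\bibitem{TW}
L. R. Talla Waffo,
\emph{Dirichlet beta analogues, sign alternation, and Lerch unification
of hyperbolic and logarithmic tangent integrals}, arXiv:2608.27717.

\end{thebibliography}

\end{document}
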